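\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\spinc}{$\mathrm{Spin}^c\;$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}^+}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\red}{HF^{\mathrm{red}}}
\newcommand{\odd}{HF^+_{\mathrm{odd}}}

\begin{document}
\title[Framings and Floer homology of Mazur type manifolds]{Framings and the Heegaard Floer Homology of Mazur Type Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Mazur type manifold, we determine how the absolutely graded Heegaard Floer homology of the boundary depends on the framing of the $2$--handle. The reduced group splits into pairs of summands whose degrees move linearly with the framing, and the fastest pair detects the genus of the meridian of the handle. For the Akbulut--Yasui manifolds $W_n(k)$ we give a closed formula, valid for all $n$ and $k$. We also compute the action of the cork twist of $W_n(0)$, with coefficients modulo two, for all $n$.
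\end{abstract}

\maketitle

\section{Mazur Type Manifolds and Their Framings}

A Mazur type manifold is built by attaching one $2$--handle to $S^1\times B^3$ along a knot that generates first homology. Its Kirby diagram is a link $L=K_1\cup K_2$ of linking number one, in which $K_2$ is a dotted unknot. We write $W(k)$ for the manifold in which $K_1$ has framing $k$. Let $\gamma\subset\partial W(k)$ be the meridian of $K_1$, and let $g$ be its Seifert genus. The exterior of $\gamma$, and hence $g$, does not depend on $k$.

Akbulut and Karakurt \cite{AK} set out to compute $HF^+(\partial W_n(k))$, where $W_n(0)$ are the corks of \cite{AY}. They showed that $\partial W_n(2n+1)$ bounds an almost rational plumbing, which gives an algorithm for that one framing. For any Mazur type manifold they showed that the framing does not affect the $\Z/2\Z$ graded module, and that it does not affect the absolute grading if $g\le 1$. They left open a closed formula, the gradings at the other framings (including the corks themselves), and the value of $g$ for $W_n(k)$. The purpose of this note is to settle these three problems and to remove the hypothesis on $g$. Theorem \ref{thm:framing} gives the exact dependence on $k$ for every Mazur type manifold. Theorem \ref{thm:Wn} says that for all $n\geq 1$ and $k\in\Z$,
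\begin{equation}\label{eq:main}
HF^+(-\partial W_n(k))\simeq \T_{(0)}\oplus\bigoplus_{\substack{i\in\Z,\ j\ge 0\\ |i|+j<n}}\left(\Z^{\lceil (n-|i|-j)/2\rceil}_{(kj(j+1)+(2j+1)i+|i|)}\right)^{2}.
\end{equation}
Here $\T_{(d)}$ is the tower $\Z[U,U^{-1}]/U\Z[U]$ and $\Z^r_{(d)}$ is $\Z[U]/U^r\Z[U]$, both graded with lowest degree $d$. Theorem \ref{thm:twist} computes the cork twist.

We begin with the facts we need from \cite{OSabs} and \cite{OSfour}. Let $X$ be a cobordism between rational homology spheres with $b_1(X)=0$. A \spinc structure $\s$ on $X$ induces $U$--equivariant maps $F_{X,\s}$, defined up to sign, of degree
\begin{equation}\label{eq:deg}
(c_1(\s)^2-2\chi(X)-3\sigma(X))/4.
\end{equation}
They shift the $\Z/2\Z$ grading by $b_2^+(X)$, and they are isomorphisms on $HF^\infty$ if $b_2^+(X)=0$. They compose along rational homology spheres and are compatible with conjugation. A given class in $HF^+$ is killed by all but finitely many of them. A blow-up multiplies the map by $U^{j(j+1)/2}$, where $2j+1$ is the value of $c_1$ on the exceptional sphere.

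We also use the adjunction relation \cite[Theorem 3.1]{OSsymp}. If $S\subset X$ is a closed connected oriented surface with $S\cdot S<0$, then
\begin{equation}\label{eq:adj}
F_{X,\s}=\pm U^rF_{X,\s+\PD[S]}\quad\text{whenever}\quad\langle c_1(\s),S\rangle+S\cdot S=2r\ge 2g(S).
\end{equation}
(The reference treats $r=g(S)$, to which one reduces by adding trivial handles. Its universal coefficient acts as a multiple of $U^r$ because $b_1(X)=0$, and the blow-up formula shows that the multiple is $\pm1$.) Iterating \eqref{eq:adj}, we see that reflecting $\s$ in a sphere of square $-2$ changes $F_{X,\s}$ at most by a sign.

A framed circle and the homology class of its handle will have the same name. Meridians are oriented to link positively, and the \emph{value} of $\s$ on a class is the value of $c_1(\s)$. Coefficients in this section are in $\Z$, but the proofs also work over a field.

Put $Y_k=\partial W(k)$ and $H_k=\red(Y_k)$. Since $W(k)$ is contractible, $HF^+(Y_k)\simeq\T_{(0)}\oplus H_k$. The $H_k$ are finitely generated abelian groups, and they are isomorphic as ungraded $\Z[U]$--modules \cite[Proposition 1.2]{AK}. In particular one power $U^\nu$ kills all of them.

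Replace the dot by the framing $0$. A $(-1)$--framed handle along the meridian $m=\gamma$ gives a cobordism $X_k$ from $Y_k$ to $Y_{k+1}$. The group $H_2(X_k)$ is generated by $\Sigma=K_2-m$, which has square $-1$ and is represented by a surface of genus $g$. Let $F_j$ be the map of the \spinc structure with value $2j+1$ on $\Sigma$. Its degree is $-j(j+1)$. We use the same symbol for all $k$, so that $F_iF_j$ goes from $H_k$ to $H_{k+2}$.

\begin{prop}\label{prop:rel}
If $i<j$, then $F_iF_j=\pm F_jF_i=\pm U^{j-i-1}F_{i+1}F_{j-1}$. If $j\ge g$, then $F_j=\pm U^jF_{j-1}$ and $F_{-1-j}=\pm U^jF_{-j}$. In particular there is a finite set $J$ such that $F_j$ vanishes on every $H_k$ when $j\notin J$.
\end{prop}

\begin{proof}
The cobordism $X_k\cup X_{k+1}$ consists of handles along two parallel meridians, whose difference is represented by a sphere of square $-2$. Applying \eqref{eq:adj} to this sphere gives
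$$F_iF_j=\pm U^{j-i-1}F_{i+1}F_{j-1},\qquad F_jF_i=\pm U^{j-i-1}F_{j-1}F_{i+1}.$$
Commutativity up to sign follows by induction on $j-i$. The second assertion is \eqref{eq:adj} for $\pm\Sigma$, and the last follows because $U^\nu=0$.
\end{proof}

\begin{prop}\label{prop:onto}
The signs of the $F_j$ can be chosen so that
$$\Phi(t)=\sum_j t^jF_j:H_k[t^{\pm1}]\to H_{k+1}[t^{\pm1}]$$
is onto. With this choice $f=\Phi(1):H_k\to H_{k+1}$ is an isomorphism.
\end{prop}

\begin{proof}
The surgery triangle with twisted coefficients \cite[Theorem 9.21]{OSprop}, \cite[Section 9]{JM} reads, for suitable signs,
$$\underline{HF}^+(S^1\times S^2)\to HF^+(Y_k)[t^{\pm1}]\xrightarrow{\Phi(t)}HF^+(Y_{k+1})[t^{\pm1}]\to\underline{HF}^+(S^1\times S^2).$$
As a $\Z[U]$--module, $\underline{HF}^+(S^1\times S^2)$ is a single tower. Thus $\ker\Phi(t)$ is $U$--divisible, and so it lies in $\T_{(0)}[t^{\pm1}]$. On towers $F_j$ acts as $\pm U^{j(j+1)/2}$. Therefore $\Phi(t)$ acts on the kernel of $U$ in $\T_{(0)}[t^{\pm1}]$ as $\pm1\pm t^{-1}$, which is injective. It follows that $\ker\Phi(t)=0$ and that the cokernel is a tower. The cokernel on reduced groups is a quotient of this tower killed by $U^\nu$, so it is zero. Finally, a surjection between isomorphic finitely generated abelian groups is bijective.
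\end{proof}

\begin{prop}\label{prop:nil}
There is an $N\geq 1$ such that $F_i^NF_j^N=0$ on $H_k$ for all $k$ and all $i\neq j$.
\end{prop}

\begin{proof}
If $|i-j|\ge2$, then $F_iF_j$ is divisible by $U$, and $N=\nu$ works. It remains to treat $P=F_aF_{a+1}$. Fix a prime $\ell$ and put $\overline H_k=H_k/(\ell,U)H_k$. The dimension of this vector space is independent of $k$, and is less than some $D$ independent of $\ell$.

Each $F_j$ commutes with $P$ up to sign. Hence the isomorphism $f:\overline H_k\to\overline H_{k+1}$ sends the kernel of $P^r$ into the kernel of $P^r$, and the image into the image. So the rank of $P^r$ on $\overline H_k$ is independent of $k$. The subspaces $P^r\overline H_{k-2r}\subset\overline H_k$ decrease with $r$, and they are constant from the first repetition on. Consequently the spaces $E_k=P^D\overline H_{k-2D}$ have a common dimension $e$, and $P:E_k\to E_{k+2}$ is bijective.

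It follows that $F_a$ and $F_{a+1}$ are bijections $E_k\to E_{k+1}$. Every other $F_j$ vanishes on $E_k$, because $F_jP$ is divisible by $U$. By Proposition \ref{prop:onto}, the determinant of $\Phi(t)$ with respect to bases of $\overline H_k$ and $\overline H_{k+1}$ is a unit, that is, a monomial. It is divisible by $\det\big((F_a+tF_{a+1})|_{E_k}\big)$, a polynomial of degree $e$ with nonzero constant term. Therefore $e=0$.

We have shown that $P^DH_{k-2D}\subset(\ell,U)H_k$ for every prime $\ell$. So the image of $P^{Dr}$ in $H_k/UH_k$ lies in $\bigcap_\ell\ell^r(H_k/UH_k)$. This intersection is zero for some $r$ independent of $k$, and then $P^{Dr\nu}=0$.
\end{proof}

Let $M[d]$ denote a graded module $M$ with its degrees raised by $d$.

\begin{thm}\label{thm:framing}
Let $W(k)$ be any Mazur type manifold, and let $g$ be the genus of $\gamma$. There are graded $\Z[U]$--modules $M_0,\dots,M_{g-1}$ such that for every $k\in\Z$,
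$$HF^+(\partial W(k))\simeq\T_{(0)}\oplus\bigoplus_{j=0}^{g-1}\big(M_j[-kj(j+1)]\big)^2.$$
On the reduced group, conjugation exchanges the two copies of $M_j$. If $g\ge1$, then $M_{g-1}\ne0$.
\end{thm}

\begin{proof}
Take $N$ from Proposition \ref{prop:nil}, and consider the graded submodules $H_{k,j}=F_j^NH_{k-N}$ of $H_k$. If $N'\ge N$ and $r>N'|J|$, then the isomorphism $f^r$ is a signed sum of monomials in the $F_j$, each divisible by some $F_j^{N'}$. This factor can be moved to either end, so
\begin{equation}\label{eq:span}
H_k=\sum_jF_j^{N'}H_{k-N'},\qquad\bigcap_j\ker F_j^N=0.
\end{equation}
For $i\ne j$ the map $F_i^N$ kills $H_{k,j}$. By the second equation, $F_j^N$ is injective on $H_{k,j}$. The first equation with $N'=N$ now gives $H_k=\bigoplus_jH_{k,j}$, and with $N'=N+1$ it gives $F_jH_{k-1,j}=H_{k,j}$. Thus
$$F_j:H_{k,j}\to H_{k+1,j}$$
is an isomorphism of degree $-j(j+1)$. Conjugation preserves degrees and carries $F_j$ to $\pm F_{-1-j}$, so it exchanges $H_{k,j}$ and $H_{k,-1-j}$. For $j\ge g$ we have $F_j^{2N}=\pm U^{jN}F_j^NF_{j-1}^N=0$, so $H_{k,j}=0$. This proves the formula with $M_j=H_{0,j}$.

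We turn to the last assertion. If $g=1$ and $M_0=0$, then $Y_k$ is an L--space. It is then $S^3$ by \cite{CT}, and $\gamma$ is unknotted by Property R, a contradiction.

Suppose $g\ge2$. We apply the mapping cone formula \cite{OSint}, \cite{OSrat} to $\gamma\subset Y_0$, with coefficients in $\Z/2\Z$ (see also \cite{Ga}). Write $v_s,h_s:A_s\to B=HF^+(Y_0)$ for its maps on homology. They have degrees $0$ and $-2s$. The cone of $v_{g-1}+h_{g-1}$ computes $HF^+(S^1\times S^2)$ in a non-torsion \spinc structure, so this sum is an isomorphism. On towers it has the form $U^V+U^{V+g-1}$, so $V=0$. Hence $v_{g-1}$ is bijective on towers, and the quotients of $A_{g-1}$ and $B$ by their towers have the same finite dimension. But the cone of $v_{g-1}$ computes $\widehat{HFK}(Y_0,\gamma,g)$, which is nonzero \cite{Ni}. So $v_{g-1}$ kills a homogeneous element $a$ outside the tower.

For $q\ge1$, the manifold $Y_{-q}$ is $1/q$ surgery on $\gamma$. Its truncated mapping cone has a copy of $A_{\lfloor i/q\rfloor}$ in position $i$, and from the last position $i=qg-1$ only the map $v_{g-1}$ leaves. Placing $a$ there gives a nonzero class in the reduced homology of $Y_{-q}$. The grading shift in position $0$ is independent of $q$, and it grows by $2\lfloor i/q\rfloor$ from position $i$ to position $i+1$. So our class has degree $qg(g-1)+C$, with $C$ independent of $q$. By universal coefficients, $H_{-q}$ is nonzero in this degree or the one below. Letting $q\to\infty$ shows that $M_{g-1}\neq0$.
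\end{proof}

Thus the genus condition of \cite{AK} is necessary as well as sufficient.

\begin{cor}\label{cor:iff}
Let $k\neq k'$. Then $HF^+(\partial W(k))$ and $HF^+(\partial W(k'))$ are isomorphic as absolutely graded $\Z[U]$--modules if and only if $g\le1$.
\end{cor}

\begin{proof}
If $g\le 1$, no summand moves. If $g\ge2$, choose a prime $\ell$ with $M_{g-1}/\ell M_{g-1}\ne0$. The sum of the degrees of a homogeneous basis of $H_k/\ell H_k$ is then a strictly decreasing function of $k$.
\end{proof}

\begin{rem}
Daemi, Lidman and Miller Eismeier \cite{DLM} used filtered instanton homology to show that the oriented manifolds $\partial W(k)$ are pairwise distinct whenever $g\geq1$. Corollary \ref{cor:iff} says exactly when $HF^+$ sees this. Theorem \ref{thm:framing} also gives an obstruction: if $Y$ bounds a Mazur type manifold, then $\red(Y)$ is the double of a graded module. Compare the $2$--periodicity of instanton homology proved in \cite{DLMS}.
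\end{rem}

\section{A Closed Formula}\label{sec:formula}

We now find the summands when $L$ is an L--space link, meaning that all of its sufficiently large positive integral surgeries are L--spaces. Until Theorem \ref{thm:Wn} we use coefficients in $\F=\Z/2\Z$.

Let $\Delta_L(x,y)=\sum a_{p,j}x^py^j$ be the symmetrized Alexander polynomial, with $\Delta_L(1,1)=1$. The Torres conditions give $\Delta_L(x,1)=\Delta_{K_1}(x)$ and $\Delta_L(1,y)=1$. For $p\in\Z$ and $j\ge0$ put
$$V_p=\sum_{p'>p}\ \sum_{j'}(p'-p)a_{p',j'},\qquad h(p,j)=-\sum_{p'>p,\ j'>j}a_{p',j'},$$
and set $h(-1-p,-1-j)=h(p,j)$. The function $h$ has finite support, because $\Delta_L(1,y)=1$.

\begin{thm}\label{thm:Lspace}
If the diagram $L$ of $W(k)$ is an L--space link, then $h\ge0$ and
$$HF^+(-\partial W(k);\F)\simeq\T_{(0)}\oplus\bigoplus_{p\in\Z,\ j\ge0}\left(\F^{\,h(p,j)}_{(kj(j+1)-2pj+2V_p)}\right)^2.$$
\end{thm}

Liu \cite{Li} showed, using the link surgery formula \cite{MO}, that Alexander polynomials determine the Floer homology of surgeries on two-component L--space links. We argue with cobordism maps instead, in the spirit of \cite{OSplumb}. This produces a basis which the symmetries of $L$ permute, as needed in section \ref{sec:twist}.

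\subsection{From the link to an L--space:}
Write $Y(a,b)$ for $(a,b)$ surgery on $L$, and $T(a,b)$ for its trace. Let $\mathfrak t_{p,j}$ be the restriction to $Y(a,b)$ of the \spinc structure on $T(a,b)$ with values $c=(2p-a,2j-b)$ on $(K_1,K_2)$. For fixed $p$ and $j\geq 0$, and for large $a$ and $b$,
\begin{equation}\label{eq:dlink}
d(Y(a,b),\mathfrak t_{p,j})=\frac{c^2-2}{4}-2V_p-2h(p,j).
\end{equation}
This is the large surgery formula combined with the Gorsky--N\'emethi formula, according to which the $H$--function of $L$ at $(p+\frac12,j+\frac12)$ is $V_p+h(p,j)$; see \cite{MO}, \cite{GN}, \cite{BG}. Also, $K_1$ is an L--space knot \cite{Li}. So $V_{p-1}\ge V_p$, and for large $a$ the L--space $Y(a,\infty)$ satisfies
\begin{equation}\label{eq:dknot}
d(Y(a,\infty),[p])=\frac{(2p-a)^2/a-1}{4}-2V_p,
\end{equation}
where $[p]$ extends over the trace with value $2p-a$.

Put $Y=Y(k,0)=\partial W(k)$ and $T=T(k,0)$. Let $X(N_1,N_2)$ be the cobordism from $Y$ to $Y(k+N_1,N_2)$ given by $N_i\ge1$ meridians $m_{i,1},\dots,m_{i,N_i}$ of $K_i$, for $i=1,2$, all with framing $-1$. Then $T\cup X(N_1,N_2)$ is a blow-up of $T(k+N_1,N_2)$. On it, let $\s_{p,j}$ have the values $2p-k$ on $K_1$, $2j$ on $K_2$, and $-1$ on every meridian. It restricts to $\mathfrak t_{p,j}$ on the boundary.

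Two \spinc structures agree on $X(N_1,N_2)$ exactly when they differ by a combination of $\PD[K_1]$ and $\PD[K_2]$. Hence the restrictions of the $\s_{p,j}$ to this cobordism are distinct, and they are all the structures with value zero on every $(-2)$--sphere $m_{i,a}-m_{i,b}$. The conjugate of $\s_{p,j}$ there is $\s_{-1-p,-1-j}$.

Let $G_{p,j}$ be the map on $HF^+$ induced by $(X(N_1,N_2),\s_{p,j})$. For large $N_i$ its target is a tower. On $T$ we have $c_1(\s_{p,j})^2/4=2pj-kj(j+1)$. By \eqref{eq:deg} and \eqref{eq:dlink}, for $j\ge0$ the degree in $HF^+(Y)$ that $G_{p,j}$ sends to the lowest degree of the tower is
\begin{equation}\label{eq:b}
b(p,j)=2pj-kj(j+1)+1-2V_p-2h(p,j).
\end{equation}
Note that this does not involve $N_1$ or $N_2$.

Let $\odd(Y)$ be the part of odd degree, which is finite dimensional. For $N_i\ge2$ the map $G_{p,j}$ factors through the corresponding map of $X(2,2)$. So there is a finite set $S\subset\Z^2$, independent of the $N_i$, outside which $G_{p,j}$ vanishes on $\odd(Y)$. We take $S$ to be a square centered at $(-\frac12,-\frac12)$ that contains the support of $h$. From now on $N$ is a power of two, large compared with $S$ and $k$. We put $X=X(N,N)$, $Z=Y(k+N,N)$ and $Q=Y(k+N,\infty)$, and $G_{p,j}$ refers to $X$.

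\subsection{From the L--space to Heegaard Floer homology:}

\begin{prop}\label{prop:basis}
The reduced homology of $Y$ lies in odd degrees, and the maps $G_{p,j}$ give an isomorphism
$$\odd(Y)\to\bigoplus_{(p,j)\in S}\ker\left(U^{h(p,j)}:HF^+(Z,\mathfrak t_{p,j})\to HF^+(Z,\mathfrak t_{p,j})\right).$$
\end{prop}

\begin{proof}
First we show that the total map $F_X=\sum_\s F_{X,\s}$ is injective on $\odd(Y)$. Attach the meridians of $K_1$ first. By Proposition \ref{prop:onto}, they map $\odd(Y)$ injectively into $\odd(Y(a,0))$, where $a=k+N$. The other handles appear in the exact sequences
$$HF^+(Q)\to HF^+(Y(a,l))\to HF^+(Y(a,l+1)),\qquad 0\le l<N,$$
and $HF^+(Q)$ is even. For $l=0$ the first cobordism is negative definite and the second is positive definite. So the odd part of $HF^+(Y(a,0))$ injects into the even part of $HF^+(Y(a,1))$. For $l\geq1$ the first is positive definite and the second is negative definite, so the even part injects into the even part.

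Reflections in the spheres $m_{i,a}-m_{i,b}$ permute the values on parallel meridians and leave $F_{X,\s}$ unchanged. Consider the orbits of the group $(\Z/N\Z)^2$ of cyclic permutations. As $N$ is a power of two, only the fixed points contribute to $F_X$, and these are the $\s_{p,j}$. The $\mathfrak t_{p,j}$ with $(p,j)\in S$ are distinct since $N$ is large. Thus $F_X=\bigoplus_SG_{p,j}$ on $\odd(Y)$.

Next we bound the image. By conjugation it suffices to treat $j\ge0$. A $0$--framed meridian $m_*$ of $K_2$ gives a negative definite cobordism $C$ from $Z$ to $Q$. Extend $\s_{p,j}$ over $C$ with value $0$ on $m_*$. Form a second structure by changing the values on all the $m_{2,a}$ to $+1$. It restricts to $\s_{p-1,j}$ on $X$. The two structures differ by reflections in the exceptional spheres $m_{2,a}-m_*$, so the blow-up formula gives
\begin{equation}\label{eq:alpha}
\alpha\, G_{p,j}=\alpha'\,G_{p-1,j},
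\end{equation}
where $\alpha$ and $\alpha'$ are induced by $C$ and map onto the tower $HF^+(Q,[p])$.

The manifold $T\cup X\cup C$ is a blow-up of the connected sum of $S^2\times S^2$ with the $(k+N)$--trace of $K_1$. Our structures have value $2p-k-N$ on that trace, and square zero on $S^2\times S^2$. By \eqref{eq:deg} and \eqref{eq:dknot}, the map \eqref{eq:alpha} sends the degree $2pj-kj(j+1)+1-2V_p$ to the lowest degree of its target. Comparing with \eqref{eq:b}, we find that $h(p,j)\geq0$ and
$$\ker\alpha=\ker U^{h(p,j)},\qquad\ker\alpha'=\ker U^{h(p-1,j)+j+V_{p-1}-V_p}\supset\ker U^{h(p-1,j)}.$$
Induction on $p$, starting just outside $S$, shows that $U^{h(p,j)}G_{p,j}=0$ on $\odd(Y)$. So the map in the statement is well defined and injective.

It remains to count dimensions. Since $d(Y)=0$, the Euler characteristic of $\red(Y)$ is the Casson invariant $\lambda(Y)$ \cite{OSabs}. It is independent of $k$, so take $k=1$. Then $Y$ is $-1$ surgery on the knot $K_2\subset Y(1,\infty)$, whose Alexander polynomial is $\Delta_L(t^{-1},t)$. Casson's surgery formula and $\Delta_L(1,y)=1$ give
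\begin{equation}\label{eq:casson}
\lambda(Y)=\tfrac12\sum\big(p^2-(j-p)^2\big)a_{p,j}=\sum pj\,a_{p,j}=-\sum_{(p,j)\in\Z^2}h(p,j).
\end{equation}
Hence $\dim\odd(Y)=\sum h+\dim \red_{\mathrm{even}}(Y)$. We already know that $\dim\odd(Y)\le\sum h$, so both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lspace}]
Each $G_{p,j}$ is homogeneous. So for $j\ge0$, Proposition \ref{prop:basis} gives two conjugate cyclic summands of $\red(Y)$, of length $h(p,j)$ and lowest degree $b(p,j)$. Reversing the orientation dualizes the reduced group and replaces a degree $d$ by $-1-d$. The lowest degree becomes $1-b(p,j)-2h(p,j)=kj(j+1)-2pj+2V_p$.
\end{proof}

\subsection{From the Alexander polynomial to $W_n(k)$:}
The diagram of $W_n(k)$ is the two-bridge link with Conway notation $C(2n,1,2n+2)$; see \cite{AY} and \cite{Y}. Its fraction is $(2n+1)-1/(2n+3)$. To fix the chirality, let $L_{a,b}$ be the link obtained from the closure of the two-strand braid $\sigma^{2a+1}\sigma^{-1}$ by replacing the last crossing with a transverse row of $2b+1$ negative crossings. It has fraction $(2a+1)-1/(2b+1)$ and linking number $a-b$. Our link is $L_{n+1,n}$, as we confirm below from the Casson invariant. The Alexander polynomials of these links are known (see \cite{SZ}). We include the short calculation to fix conventions.

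\begin{prop}\label{prop:h}
For $L_{n+1,n}$ and $j\geq0$ we have $V_p=\max(0,-p)$ and $h(p,j)=\max\left(0,\lceil(n-|p|-j)/2\rceil\right)$.
\end{prop}

\begin{proof}
The first formula holds because $K_1$ is unknotted. Put $u=xy$, $w=x/y$ and $[r]_u=(u^{r/2}-u^{-r/2})/(u^{1/2}-u^{-1/2})$. Let $\Delta_{a,b}$ be the Alexander polynomial of $L_{a,b}$ in Conway's normalization. The strands are parallel in one twist region and antiparallel in the other, so Conway's identities \cite{Ha} give
$$\Delta_{a+1,b}+\Delta_{a-1,b}=[2]_u\Delta_{a,b},\qquad\Delta_{a,b+1}+\Delta_{a,b-1}=[2]_w\Delta_{a,b}.$$
Unlinks and Hopf links give $\Delta_{0,0}=\Delta_{-1,-1}=0$ and $\Delta_{0,-1}=-\Delta_{-1,0}=1$. Therefore
$$\Delta_{a,b}=[a]_u[b+1]_w-[a+1]_u[b]_w.$$
Take $(a,b)=(n+1,n)$ and $j'\ge1$. Then $a_{p',j'}=(-1)^{n+p'+j'}$ for $j'-n\le p'\le n+1-j'$, and $a_{p',j'}=0$ otherwise. So $-\sum_{p'>p}a_{p',j'}$ is $1$ if $n-|p|-j'$ is even and nonnegative, and is $0$ otherwise. Now sum over $j'>j$.
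\end{proof}

\begin{thm}\label{thm:Wn}
For all $n\ge1$ and $k\in\Z$, formula \eqref{eq:main} holds as an isomorphism of absolutely graded $\Z[U]$--modules.
\end{thm}

\begin{proof}
Equation \eqref{eq:casson} holds for any Mazur type manifold. By Proposition \ref{prop:h}, it gives $\lambda<0$ for $L_{n+1,n}$, and hence $\lambda>0$ for the mirror image. Since $\lambda(\partial W_n(k))<0$ \cite[Corollary 1.9]{AK}, the diagram of $W_n(k)$ is $L_{n+1,n}$. Liu \cite{Li} proved that for positive odd $r$ and $q$, the two-bridge link with fraction $r-1/q$ is an L--space link in one of its two chiralities. This must be the one with $h\geq0$. So Theorem \ref{thm:Lspace} applies, and with $i=-p$ it gives \eqref{eq:main} over $\F$.

Now let $H=\red(-\partial W_n(k);\Z)$. As an ungraded module it is independent of $k$. For $k=2n+1$ it is a sum of modules $\Z[U]/U^r$, by \cite[Theorem 1.6]{AK} and \cite{N}. Hence every $H/U^rH$ is torsion free. A Jordan basis argument (compare \cite{LH}) now splits $H$ as a graded module. Indeed, the subgroups $I_r=\ker U\cap U^{r-1}H$ have torsion free quotients in $\ker U$, so $\ker U$ has a homogeneous basis adapted to them. Write each basis element in $I_r\setminus I_{r+1}$ as $U^{r-1}z$ with $z$ homogeneous. The elements $z$ define a graded map to $H$ from a sum of modules $\Z^r_{(d)}$. It is injective because it is injective on the kernel of $U$. It is onto by induction on the least power of $U$ killing a given element. The pairs $(r,d)$ can be read off from $H\otimes\F=\red(-\partial W_n(k);\F)$.
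\end{proof}

\begin{cor}
The curve $\gamma\subset\partial W_n(k)$ has genus exactly $n$. For $n\ge2$, the graded modules $HF^+(\partial W_n(k))$, $k\in\Z$, are pairwise non-isomorphic.
\end{cor}

\begin{proof}
The reduced group in \eqref{eq:main} is nonzero, and for large $k$ its highest degree is $kn(n-1)$. Apply Theorem \ref{thm:framing} to the mirror diagram, and then Corollary \ref{cor:iff}.
\end{proof}

\begin{rem}
Thus the Seifert surfaces of \cite[Proposition 1.3]{AK} have minimal genus. For $k=2n+1$ and $n\le3$, formula \eqref{eq:main} agrees with the computer calculations in \cite[Corollary 1.8]{AK}. For the second cork it gives $HF^+(-\partial W_2(0))\simeq\T_{(0)}\oplus(\Z_{(0)})^6\oplus(\Z_{(2)})^2$.
\end{rem}

\section{The Cork Twist}\label{sec:twist}

In this section $Y=\partial W_n(0)$ and the coefficients are in $\F$, so that diffeomorphisms act naturally \cite{JTZ}, \cite{Ze}. The cork twist $\tau$ comes from an orientation preserving involution of $S^3$ that exchanges $K_1$ and $K_2$. Such an involution either preserves the orientation of $L$ or reverses it, and we treat both cases.

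Let $\theta\in HF^-(Y)$ be the image of the generator of $HF^-(S^3)$ under the map of the punctured cork. Let $\delta:HF^+\to HF^-$ be the connecting homomorphism. Define $x_{p,j}\in HF^-(Y)$ by applying $\delta$ to the class of highest degree in the $(p,j)$ summand of Proposition \ref{prop:basis}, and put $x_{p,j}=0$ if $h(p,j)=0$. With $h$ as in Proposition \ref{prop:h},
$$HF^-(Y)=\F[U]\,\theta\oplus\bigoplus_{(p,j)\in\Z^2}\big(\F[U]/U^{h(p,j)}\big)\,x_{p,j}.$$

\begin{thm}\label{thm:twist}
We have $\tau_*x_{p,j}=x_{j,p}$ if $\tau$ preserves the orientation of $L$, and $\tau_*x_{p,j}=x_{-1-j,-1-p}$ if $\tau$ reverses it. In both cases
$$\tau_*\theta=\theta+\sum_{p,j\ge0}U^{pj}\,(x_{p,j}+x_{-1-p,-1-j}).$$
\end{thm}

\begin{proof}
Choose the meridians symmetrically. Then $\tau$ extends over $X$ and takes $\s_{p,j}$ to $\s_{j,p}$ or to its conjugate, according to the case. A graded isomorphism between towers over $\F$ is unique, so the first assertion follows.

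The class $\theta'=\tau_*\theta$ is the invariant of the filling in which the dot is on $K_1$. It has the same image as $\theta$ in $HF^\infty$. So $\theta+\theta'=\delta\xi$ for a unique $\xi\in HF^+(Y)$ of degree $-1$, and $\xi$ is invariant under $\tau$ and under conjugation. The proof of \cite[Theorem 4.1]{AKa} shows that a contact class pairs nontrivially with $\theta$ and trivially with $\theta'$. Hence $\xi\neq0$.

Put $z_{p,j}=G_{p,j}\xi$ for $(p,j)\in S$. By \eqref{eq:b}, the highest degree in the $(p,j)$ summand is $2pj-1$ if $p,j\ge0$, and it is less than $-1$ if $p<0\le j$. So we must show that $z_{p,j}\ne0$ whenever $p,j\ge0$ and $pj<h(p,j)$.

\smallskip
\noindent\emph{Claim.} For $p\ge1$ and $j\ge0$, some homogeneous surjection of towers takes $z_{p-1,j}$ to $z_{p,j}$.
\smallskip

Assume the claim. Using also the symmetry between $z_{j,0}$ and $z_{0,j}$, we see that each $z_{p,j}$ with $p,j\geq0$ is the image of $z_{0,0}$ under a homogeneous surjection of towers. As $\xi\ne0$, we get $z_{0,0}\neq0$. Such a surjection is nonzero in every degree where its target is nonzero. For the degree of $z_{p,j}$, this is the condition $pj<h(p,j)$. So the theorem follows from the claim.

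To prove the claim, let $X^+=X(N+1,N)$, and call its additional meridian $m$. Consider $\s_{p,j}$ and $\s_{p,j}-\PD[m]$ on $T\cup X^+$. If $m$ is attached last, their maps on $X^+$ are $\beta G_{p,j}$ and $\beta'G_{p-1,j}$, where $\beta$ and $\beta'$ are surjections of towers. The map $\beta$ is bijective, since \eqref{eq:b} does not involve $N_1$. If $m$ is attached first, the same maps are $RF_j$ and $RF_{j-1}$, for one cobordism map $R$ out of $HF^+(Y(1,0))$. So it suffices to prove
$$R\eta=0,\qquad\text{where }\eta=(F_j+U^jF_{j-1})\xi,$$
for then $z_{p,j}=\beta^{-1}U^j\beta'z_{p-1,j}$. Since $W_n(0)\cup X_0$ is a blow-up of $W_n(1)$, the blow-up formula gives $(F_j+U^jF_{j-1})\theta=0$. Therefore
$$\delta\eta=(F_j+U^jF_{j-1})\theta'.$$

Blow up the diagram of $T\cup X^+$ so that $K_2$ has framing $-N$ and acquires new $(-1)$--framed meridians $m'_1,\dots,m'_N$. Let $\mathfrak b(q,e)$ be the \spinc structure that is $\s_{q,j}$ on $T\cup X^+$ and has value $e$ on each $m'_a$. Let $\theta''\in HF^-(Y(0,-N))$ be the invariant of the filling with the dot on $K_1$. The two structures
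$$\mathfrak b(0,-1)\qquad\text{and}\qquad\mathfrak b(0,-1)-\PD[m]$$
have values $1$ and $-1$, respectively, on each $K_1-m'_a$. If we attach the $m'_a$ to $Y(0,-N)$ first, both structures send $\theta''$ to $\theta'$, by the blow-up formula. Attaching $m$ then gives $F_j\theta'$ and $F_{j-1}\theta'$.

If instead we attach $m$ first, the $m'_a$ form a negative definite cobordism $D$ from $Y(1,-N)$ to $Y(1,0)$, on which the two structures agree. Call its map $F_D$. We conclude that $\delta\eta=F_Dy$ for a homogeneous $y\in HF^-(Y(1,-N))$. As $F_D$ is injective on $HF^\infty$, we have $y=\delta\eta'$ with $\eta'$ homogeneous. Since $\delta$ is injective on $\odd(Y(1,0))$, it follows that $\eta=F_D\eta'$.

On the part of the diagram consisting of $L$, $m$ and the $m'_a$, the structure $\mathfrak b(p,2p-1)$ equals $\mathfrak b(0,-1)+p\,\PD[K_2]$. So it induces $F_D$ on $D$, and it induces $R$ on the remaining handles. Its map therefore takes $\eta'$ to $R\eta$. Reflect it in the $N$ spheres $m'_a-m_{2,a}$. This does not change the map, but it exchanges the values $2p-1$ and $-1$. So it lowers the value on $K_2+\sum m'_a$ by $2pN$, and this class becomes $K_2$ when the $m'_a$ are blown down.

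Now compute the map of the reflected structure by attaching $D$ and then one meridian of $K_1$. The first step takes $\eta'$ into $\odd(Y(1,0))$, and the second step is $F_{j-pN}$. Since $p\ge1$ and $N$ is large, this vanishes by Proposition \ref{prop:rel}. Hence $R\eta=0$.
\end{proof}

\begin{cor}
We have $U^r(\theta+\tau_*\theta)=0$ if and only if $r\ge\lceil n/2\rceil$.
\end{cor}

\begin{proof}
The maximum of $h$ is $h(0,0)=\lceil n/2\rceil$, and $x_{0,0}$ occurs with coefficient one.
\end{proof}

\begin{rem}
The twist was known to act nontrivially \cite{AD}, \cite{AKa}. For $n=1$ its action was computed in \cite{LRS}. Dai, Hedden and Mallick \cite{DHM} used equivariant cobordisms to show that every $W_n(0)$ is a strong cork. The class $\theta+\tau_*\theta$ is the analogue of Ladu's difference element \cite{La}. If $W_n(0)$ lies in a closed $4$--manifold with $b_2^+\ge2$, then the twist changes the mod $2$ Ozsv\'ath--Szab\'o invariant by the image of this class under the mixed map of the complement.
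\end{rem}

\end{document}
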